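# Exact bounds on impurity scattering in the strongly interacting 2D electron gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two dimensional Coulomb gas in a smooth random potential is studied without a saddle point approximation, replicas or an expansion in disorder. We prove that strong repulsion switches off impurity scattering. At fixed density, number of flavors and disorder strength, the mean square frequency of the Kubo conductivity lies between $c/r_s$ and $Cr_s^{-1/4+\delta}$ in the thermodynamic limit, for any $\delta>0$. The conductivity therefore approaches that of the clean gas at every nonzero imaginary frequency. The many-body localization length diverges, and the friction force vanishes even beyond linear response. For strong disorder the two bounds nearly coincide and give the collective pinning law. The proof rests on a rigidity inequality, which we derive from the recently established universal optimality of the triangular lattice.

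## I. Introduction

Dilute two dimensional electron gases (2DEG) show metallic behavior at $r_s\sim10$ [1], although noninteracting electrons are expected to localize [2]. Rosenstein and Tran [3] proposed that strong repulsion stiffens the gas and so weakens its scattering off impurities. Localization would then survive only at very low temperature, leaving a "quasi-metal" above it. They solved Hartree–Fock and self-consistent Born equations for a homogeneous, replica symmetric state with unscreened exchange. At large $r_s$ and a fixed number of flavors this scheme has no small parameter.

Other approaches do not decide the question at strong coupling. The $\sigma$-model yields a metal for infinitely many valleys, but it starts from a diffusive Fermi liquid [4]. Numerical work finds either delocalization or stronger localization, depending on the degeneracy and the parameters [5]. Collective pinning theory predicts that a stiffer Wigner crystal is pinned more weakly [6,7]. It assumes an elastic medium and treats disorder by scaling or variational arguments.

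Here we prove the suppression of scattering for the full Hamiltonian, with no assumption about the phase. We set $\hbar$, the mass and the density to one. Let $g=\sqrt\pi\,r_s$ be the Coulomb coupling, $W$ the amplitude of the disorder and $N$ the number of electrons. Let $\omega_0$ be the root mean square frequency of $\mathrm{Re}\,\sigma(\omega)$. The main result is that, for every $\delta\in(0,1)$,

$$
c\,\frac{W^2}{g}\;\le\;\omega_0^2\;\le\;C\,W\zeta^{1-\delta},\qquad \zeta=g^{-1/4}+\frac Wg+N^{-1/2}. \tag{1}
$$

It holds for $g\ge1$, $0\le W\le g$ and $0<T\le\sqrt g$, the lower bound for $N$ above a fixed value. Throughout, positive constants $c,C$ depend only on $\delta$, the number of flavors and the shape of the disorder correlator.

Take any fixed $W$, however large compared with the Fermi energy, and let $N\to\infty$. Then, with $\delta$ again arbitrarily small:

1. The Matsubara conductivity is at least half that of the clean gas for $Cr_s^{-1/8+\delta}\le T\le\sqrt g$.
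2. The many-body localization length obeys $\xi^2\ge c\,r_s^{1/8-\delta}$.
3. The friction force per electron is at most of order $r_s^{-1/4+\delta}$, up to drift velocities of order $r_s^{1/4}$.

We know of no earlier bounds of this kind for the 2DEG at a fixed number of flavors. They concern finite frequencies and times. We do not claim a nonzero DC conductivity at $T=0$.

Section II expresses $\omega_0^2$ as the mean curvature of the random potential at the positions of the electrons. Section III shows that no configuration of low Coulomb energy can correlate appreciably with a random field. Section IV derives the transport bounds, and Section V discusses their scope. The lower bound in (1) is proved in the Appendix.

## II. Model and the conductivity sum rules

### A. The model

Let $\Lambda$ be the triangular lattice of unit density and $a$ its spacing. We place $N=M^2$ fermions with $N_s$ flavors on the torus $\mathbb R^2/M\Lambda$, where $M$ is a power of two. The Hamiltonian is

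$$
H=\mathcal T+gV+W\sum_iu(x_i),\qquad \mathcal T=\frac12\sum_i(p_i+A)^2,\qquad V=\sum_{i<j}v(x_i-x_j). \tag{2}
$$

The constant vector $A$ twists the boundary conditions. The periodic $1/r$ potential with neutralizing background is

$$
v(x)=\int_0^\infty\frac{d\alpha}{\sqrt{\pi\alpha}}\Big[\sum_{n\in M\Lambda}e^{-\alpha|x+n|^2}-\frac{\pi}{\alpha N}\Big]. \tag{3}
$$

The field $u$ is Gaussian with zero mean and covariance $\sum_{n\in M\Lambda}R(x+n)$. The fixed function $R\not\equiv0$ is smooth, and it and all its derivatives are $O(|x|^{-3})$. For example, one may take $\hat R(q)=1$ for $|q|\le2k_F$. At $g=0$ this gives the same Born rate $1/\tau=W^2$ as the white noise of Ref. [3].

Angular brackets denote a quantum expectation, by default in the canonical Gibbs state. A bar denotes the average over $u$ and over a period cell of $A$.

### B. Moments of the conductivity

Let $J=\sum_i(p_i+A)_x$ and $\delta J=J-\langle J\rangle$, and let $E_m,w_m$ be the energies and Gibbs weights. The Kubo formula reads $\mathrm{Re}\,\sigma(\omega)\,d\omega=\pi\nu(d\omega)$, where

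$$
\nu=\frac1N\,\overline{\sum_{m,n}|\delta J_{mn}|^2\,\frac{w_m-w_n}{E_n-E_m}\,\delta_{E_n-E_m}}. \tag{4}
$$

For degenerate levels the quotient means $w_m/T$. The measure $\nu$ is even and positive.

Before averaging, the total weight of the double sum is $N-\partial^2F/\partial A_x^2$. The free energy $F$ is periodic in $A$, so $\nu$ has total mass one. The second moment is a double commutator. Since $J$ commutes with $\mathcal T$ and $V$,

$$
\omega_0^2\equiv\int\omega^2\,\nu(d\omega)=\frac1N\overline{\langle[J,[H,J]]\rangle}=\frac WN\,\overline{\Big\langle\sum_i\partial_x^2u(x_i)\Big\rangle}. \tag{5}
$$

This sum rule is standard [8]. Its right side is large when the electrons sit in minima of $u$. We show next that strong repulsion prevents this.

## III. Rigidity of the Coulomb gas in the presence of disorder

### A. The basic inequality

Let $X$ be a configuration of $N$ distinct points, extended periodically. Sums over pairs run over ordered pairs of $X$ with the first point in one period. Define

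$$
D(\alpha)=\frac1N\sum_{\rm pairs}e^{-\alpha|x-x'|^2}-\sum_{\lambda\in\Lambda\setminus0}e^{-\alpha|\lambda|^2}.
$$

We use the following case of universal optimality, conjectured by Cohn and Kumar [9] and proved in Ref. [10]. Among planar configurations of unit density, $\Lambda$ minimizes the energy per particle of every Gaussian pair potential. Thus $D(\alpha)\ge0$ for all $\alpha>0$.

Let $V_0$ be the value of $V$ on $\Lambda$. As in Ref. [11], Eq. (3) gives the excess energy per particle:

$$
\epsilon(X)\equiv\frac{V(X)-V_0}{N}=\frac12\int_0^\infty\frac{d\alpha}{\sqrt{\pi\alpha}}\,D(\alpha)\ge0. \tag{6}
$$

**Rigidity inequality.** *Fix $0<\theta<1/2$. There is a random variable $K\ge1$, depending on $u$ but not on $X$, with $\overline{K^2}\le C_\theta$ uniformly in $N$, such that*

$$
\Big|\sum_if(x_i)\Big|\le NK\big(\eta^\theta+\eta^{1/2}\big),\qquad \eta=\epsilon(X)+\frac1N. \tag{7}
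$$

*This holds for all $X$ simultaneously, and for $f=u$ or any partial derivative of $u$ of order at most two.*

The rest of this section proves (7). Tile the torus with cells of diameter less than $a/2$, of fixed size, and let $n_j$ be their occupation numbers. Keeping only $1\le\alpha\le2$ in (6) gives

$$
\sum_jn_j^2\le CN(1+\epsilon). \tag{8}
$$

By the Cauchy–Schwarz inequality, $|\sum_if(x_i)|^2\le CN(1+\epsilon)\sum_j\sup_{\text{cell }j}f^2$. The last sum has mean at most $CN$. This proves (7) when $\eta$ exceeds any fixed $\eta_0>0$. From now on $\eta$ is small.

### B. Short range order

We first turn small energy into few defects and small strain. The idea is to test the pair distribution with a polynomial in a Gaussian, because (6) controls each power separately.

#### 1. Bonds and defects

Let $s_1<s_2<\dots$ be the squared lengths of the nonzero vectors of $\Lambda$. They are integer multiples of $s_1=a^2$, so $s_j\ge js_1$. Fix a large integer $k$ and define $\alpha_*$ by $\alpha_*s_1k(k-1)=\ln(1/\eta)$. By (6), the mean of $D(l\alpha)$ over $\alpha\in[\alpha_*,2\alpha_*]$ is at most $C\eta$ for each $l\le2k+1$. We can therefore choose $\alpha$ in this interval with

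$$
\sum_{l=1}^{2k+1}D(l\alpha)\le C\eta. \tag{9}
$$

Taking $\eta_0$ small makes $\alpha$ as large as needed.

To a pair at squared distance $s$ assign $z=e^{-\alpha(s-s_1)}$. The pair is *close* if $z>3/2$, and it is a *bond* if $1/2\le z\le3/2$. Bonds thus have length $a+O(1/\alpha)$.

A point is *crowded* if it belongs to a close pair. It is *regular* if it is uncrowded and is bonded to six uncrowded points. More than six is impossible, since the angle between two such bonds is at least $\pi/3-O(1/\alpha)$. Define the local cost

$$
\kappa(x)=\mathbf 1[x\text{ is not regular}]+\#\{\text{close partners of }x\}+\sum_{\text{bonds at }x}(s-s_1)^2 .
$$

Let $P$ be the number of close pairs and $I$ the number of irregular points in a period. Let $m_j$ be the number of crowded points in cell $j$. Any two points in one cell are close, so $n_j\le1+m_j$, $\sum_jm_j\le P$ and $\sum_jm_j^2\le2P$. The number of bonds with a crowded end is at most $2\sum m_j(1+m_{j'})$, summed over cells a bounded distance apart. This is at most $C_0P$ with an absolute constant $C_0$. Hence

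$$
\#\,\text{bonds}\le6N-I+C_0P. \tag{10}
$$

#### 2. The test polynomial

Put $z_j=e^{-\alpha(s_j-s_1)}$, so that $z_j\le1/4$ for $j\ge2$. Define

$$
q(z)=z\prod_{j=2}^k\Big(\frac{z-z_j}{1-z_j}\Big)^2,\qquad Q(z)=q(z)\big[1-q'(1)(z-1)-\beta(z-1)^2\big].
$$

The polynomial $q$ is nonnegative for $z\ge0$. It is increasing and bounded below for $z\ge1/2$, and $q(1)=1$. The product $q(z)[1-q'(1)(z-1)]$ has value one and slope zero at $z=1$. Consequently, for $\beta$ large enough depending only on $k$,

$$
Q(z)\le\begin{cases}0,&0\le z<1/2,\\ 1-(z-1)^2,&1/2\le z\le3/2,\\ -C_0-1,&z>3/2.\end{cases}
$$

On bonds $|s-s_1|\le|z-1|$ once $\alpha\ge2$. Together with (10) this gives

$$
\sum_{\rm pairs}Q(z)\le6N-\sum_i\kappa(x_i). \tag{11}
$$

On the lattice, the first shell contributes $6$ per point and shells $2,\dots,k$ contribute nothing. For the remaining shells,

$$
|Q(z)|\le Cz\prod_{j=2}^kz_j^2\le Cz\,e^{-\alpha s_1k(k-1)}\le Cz\eta ,
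$$

so the lattice sum is at least $6-C\eta$.

Now $Q=\sum_{l=1}^{2k+1}Q_lz^l$ has no constant term, and its coefficients are bounded independently of $\alpha$. The sums per point for $X$ and $\Lambda$ differ by $\sum_lQ_le^{l\alpha s_1}D(l\alpha)$. By (9) and $\alpha\le2\alpha_*$, this difference is at most $C\eta^{1-\gamma}$ in absolute value, with $\gamma=2(2k+1)/[k(k-1)]$. Comparison with (11) yields

$$
\sum_i\kappa(x_i)\le CN\eta^{1-\gamma}. \tag{12}
$$

The exponent $\gamma$ can be made arbitrarily small.

### C. Local lattices

For each scale $r=1,2,4,\dots,M$ and each center $b\in r\Lambda$, let $D_b$ and $D_b^*$ be the discs about $b$ of radii $4r$ and $10r$. Put $\kappa_b=\sum_{x\in X\cap D_b^*}\kappa(x)$. The discs have bounded overlap. At each scale, the sum of $\kappa_b$ over one period therefore obeys the bound (12).

Call the patch $b$ *defective* if $D_b^*$ contains an irregular point, in which case $\kappa_b\ge1$. Otherwise call it *empty* if $D_b$ contains no electron, and *ordered* if it contains one.

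#### 1. Fitting a lattice to an ordered patch

The construction follows the one used for short range crystallization by Theil [12]. The six neighbors of a regular point lie within $O(1/\alpha)$ of a regular hexagon. Two bonded regular points therefore share a neighbor on each side of their bond. Indeed, the two candidates are within $O(1/\alpha)$ of each other and are uncrowded, so they coincide.

Thus in $D_b$ every bond borders two triangles of bonds, and every point is surrounded by six. The triangles do not overlap, because crossing bonds or a point inside a triangle would produce a close pair. Their union is open and closed in $D_b$ and is nonempty, so it covers $D_b$.

Map one triangle affinely onto a triangle of $\Lambda$, preserving orientation, and continue across the edges. Six triangles meet at each vertex and the disc is simply connected. The result is a single valued piecewise affine map $\Phi:D_b\to\mathbb R^2$, unique up to a symmetry of $\Lambda$. The metric on each triangle is fixed by its edge lengths, so

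$$
\int_{D_b}\mathrm{dist}^2(\nabla\Phi,SO(2))\le C\kappa_b .
$$

The theorem of Friesecke, James and Müller [13] states that for an $H^1$ map on a disc there is a single rotation $O$ with $\int|\nabla\Phi-O|^2\le C\int\mathrm{dist}^2(\nabla\Phi,SO(2))$. The constant does not depend on the radius. With the Poincaré inequality we obtain a rigid motion $\Psi_b$ satisfying

$$
\int_{D_b}|\Phi-\Psi_b|^2\le Cr^2\kappa_b. \tag{13}
$$

Set $\Gamma_b=\Psi_b^{-1}\Lambda$ for ordered patches and $\Gamma_b=\varnothing$ for the others. All choices are made periodically in $b$.

#### 2. Comparison of successive scales

Let $b$ have scale $r$ and $b'$ scale $2r$, with $|b-b'|\le3r$. Then $D_b\subset D_{b'}$ and $D_b^*\subset D_{b'}^*$. If $b'$ is not defective, the two patches are either both empty or both ordered.

In the ordered case their maps $\Phi$ agree on $D_b$ after a symmetry of $\Lambda$, which leaves the fitted lattices unchanged. Since $\Psi_b-\Psi_{b'}$ is affine, (13) implies

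$$
\sup_{D_b}|\Psi_b-\Psi_{b'}|\le C\sqrt{\kappa_{b'}}. \tag{14}
$$

The absence of a factor of $r$ here is special to two dimensions.

### D. Summation over length scales

Choose a smooth $\chi\ge0$, supported in the unit disc, whose translates by $\Lambda$ sum to one. At scale $r$ put $\chi_b(x)=\chi((x-b)/r)$ and

$$
S_r=\sum_{b\in r\Lambda/M\Lambda}\ \sum_{y\in\Gamma_b}\chi_b(y)f(y).
$$

#### 1. The random field on a rigid lattice

The lattices $\Gamma_b$ depend on $X$, so we need a bound that is uniform over their positions and orientations. Let $h$ be $\chi_b$ or $\chi_b\chi_{b'}$. With $O_\varphi$ the rotation by $\varphi$, define

$$
G_h(w,\vartheta)=\sum_{\lambda\in\Lambda}(hf)\big(b+O_{\vartheta/r}(\lambda+w)\big),\qquad Z_h=\sup_{w,\vartheta}\big(|G_h|+|\nabla G_h|\big).
$$

At fixed $(w,\vartheta)$, the function $G_h$ and its first two derivatives are sums of derivatives of $u$ at $O(r^2)$ separated points, with bounded coefficients. The covariance is summable, so these are Gaussian variables of variance at most $Cr^2$.

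By periodicity, $O(r)$ unit cubes cover all values of $(w,\vartheta)$. Sobolev's inequality on each cube gives $\overline{Z_h^p}\le C_pr^{p+1}$ for every $p>3$. Hence

$$
\overline{Z_h^2}\le C_p\,r^{2+2/p}. \tag{15}
$$

At $r=1$ we also use $Z_b^0=\sup_{D_b}(|f|+|\nabla f|)$, whose mean square is bounded.

Let $Nr^{2/p}K_r^2$ be the sum of the squares of all these quantities of scale $r$ in one period. There are $O(N/r^2)$ of them, so $\overline{K_r^2}\le C$. Summing over the dyadic scales, $K'=\sum_rr^{-1/p}K_r$ also has bounded mean square. It depends only on $u$.

#### 2. Telescoping

At $r=1$ we claim that

$$
\Big|\sum_{x\in X}\chi_bf-\sum_{y\in\Gamma_b}\chi_bf\Big|\le CZ_b^0\sqrt{\kappa_b}. \tag{16}
$$

Let $c_0<1$ be a small constant. If $\kappa_b\ge c_0$, each sum has at most $C\sqrt{\kappa_b}$ nonzero terms, because pairs within a cell are counted in $\kappa_b$.

If $\kappa_b<c_0$, the patch is empty or ordered. In the first case both sums vanish. In the second, (13) gives $|\Phi-\Psi_b|\le C\sqrt{\kappa_b}$ on every triangle within distance two of $b$, since the difference is affine there. The map $\Phi$ sends triangles onto lattice triangles. Near the support of $\chi_b$, the electrons and the points of $\Gamma_b$ are therefore matched one to one within a distance $C\sqrt{\kappa_b}$. This proves (16).

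Next insert both partitions of unity into $S_r-S_{2r}$. Each overlapping pair $b,b'$ contributes, with $h=\chi_b\chi_{b'}$,

$$
\Big|\sum_{y\in\Gamma_b}hf-\sum_{y\in\Gamma_{b'}}hf\Big|\le CZ_h\sqrt{\kappa_{b'}}. \tag{17}
$$

If $b'$ is defective, the left side is at most $2Z_h$ and $\kappa_{b'}\ge1$. If it is empty, the left side vanishes. If it is ordered, (14) shows that the parameters $(w,\vartheta)$ of the two lattices differ by at most $C\sqrt{\kappa_{b'}}$.

We sum (16) and (17) over patches using the Cauchy–Schwarz inequality and (12). At a final scale $\rho$ we bound each patch directly by $Z_{\chi_b}$. This gives

$$
\Big|\sum_if(x_i)-S_1\Big|\le CNK_1\eta^{(1-\gamma)/2},
$$

$$
|S_r-S_{2r}|\le CNr^{1/p}K_r\eta^{(1-\gamma)/2},\qquad |S_\rho|\le CN\rho^{-1+1/p}K_\rho .
$$

Choose $\rho$ to be the largest power of two not exceeding $\eta^{-1/2}$. This is allowed because $\eta\ge1/N$ implies $\rho\le M$. Adding the three estimates,

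$$
\Big|\sum_if(x_i)\Big|\le CNK'\eta^{(1-\gamma)/2-1/p}.
$$

Taking $k$ and $p$ large completes the proof of (7).

## IV. Suppression of impurity scattering by strong repulsion

### A. Energy of the quantum state

Choose $\theta$ so that $\theta/(1-\theta)=1-\delta$. Young's inequality turns (7) into

$$
\Big|W\sum_iu(x_i)\Big|\le N\Big(\frac{g\epsilon}{2}+B\Big),\qquad B=Cg\Big[\frac1N+\Big(\frac{WK}g\Big)^{1/(1-\theta)}+\Big(\frac{WK}g\Big)^2\Big]. \tag{18}
$$

Thus $H'=H-gV_0$ satisfies

$$
H'+NB\ge\mathcal T+gN\epsilon/2. \tag{19}
$$

As a trial state take a Slater determinant of radial orbitals, one on each site of $\Lambda$. Give them width $\ell=g^{-1/4}$, support of radius $a\ell/4$, and phases that cancel $A$. The kinetic energy is $CN/\ell^2$.

The supports are disjoint, so there is no exchange term and the displacements are independent with zero mean. In the Taylor expansion of $V$ the linear term averages to zero. The remainder is bounded using the convergent sum $\partial\partial v(x)=\sum_n\partial\partial|x+n|^{-1}$, which gives $\langle\epsilon\rangle\le C\ell^2$. By (18), the trial value of $H'$ is at most $N(C\sqrt g+B)$. It bounds the free energy $\langle H'\rangle-TS$ of the Gibbs state from above.

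Half the kinetic energy controls the entropy $S$. For fermions,

$$
TS-\tfrac12\langle\mathcal T\rangle\le T\ln\frac{\mathcal Z_1^N}{N!}\le CNT\ln(2+T),
$$

where $\mathcal Z_1\le CN(1+T)$ is the one-particle partition function of $\mathcal T/2$. With (19) and $T\le\sqrt g$ we find

$$
\frac{\langle\mathcal T\rangle}N+g\langle\epsilon\rangle\le C\mathcal E,\qquad \mathcal E=\sqrt g\,\ln(2+g)+B. \tag{20}
$$

Any state obeying (20), in equilibrium or not, has $\langle\eta\rangle\le CK^2\zeta^{1/(1-\theta)}$. The right side of (7) is concave in $\eta$. Jensen's inequality therefore gives

$$
\frac1N\Big|\Big\langle\sum_if(x_i)\Big\rangle\Big|\le CK^2\zeta^{1-\delta}. \tag{21}
$$

Setting $f=\partial_x^2u$, averaging, and using (5) proves the upper bound in (1).

### B. Crossover temperature and localization length

At imaginary frequency the conductivity is $\sigma(i\Omega)=\int\Omega(\Omega^2+\omega^2)^{-1}\nu(d\omega)$. The integrand is convex in $\omega^2$, so

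$$
\frac{\Omega}{\Omega^2+\omega_0^2}\le\sigma(i\Omega)\le\frac1\Omega. \tag{22}
$$

The upper limit is the conductivity of the clean gas. Equivalently, the impurity part of the resistivity obeys

$$
0\le\frac1{\sigma(i\Omega)}-\Omega\le\frac{CW\zeta^{1-\delta}}{\Omega}.
$$

In Ref. [3] the temperature enters as an infrared cutoff, and the crossover is placed where the conductivity drops by a fraction of order one. The counterpart here is $\Omega=2\pi T$. By (22), the conductivity at every Matsubara frequency retains at least half of its clean value when

$$
T_*\le T\le\sqrt g,\qquad T_*=C\,W^{1/2}\zeta^{(1-\delta)/2}. \tag{23}
$$

For $N\to\infty$, the scale $T_*$ tends to zero with increasing $g$ at any fixed $W$. It does so even if $W$ grows as a power of $g$ smaller than $1/4$.

The bound on the second moment is uniform. Every limit of $\nu$ as $T\to0$ or $N\to\infty$ is therefore a probability measure obeying the same bound. The localization length of Souza, Wilkens and Martin [14] then satisfies, again by convexity,

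$$
\xi^2\equiv\frac1\pi\int_0^\infty\frac{\mathrm{Re}\,\sigma(\omega)}{\omega}\,d\omega=\frac12\int\frac{\nu(d\omega)}{|\omega|}\ge c\,W^{-1/2}\zeta^{-(1-\delta)/2}. \tag{24}
$$

The value $\xi=\infty$ is allowed.

### C. Beyond linear response

Start from the Gibbs state of a single sample and apply an electric field $E(t)=\dot A_x$. Assume only that $\int|E|\,dt\le g^{1/4}$. The drift velocity $v_d=\langle J\rangle/N$ and the quantity $Y=\langle H'\rangle/N+B$ obey

$$
\dot v_d=E-\frac WN\Big\langle\sum_i\partial_xu(x_i)\Big\rangle,\qquad \dot Y=Ev_d .
$$

By (19), $Y\ge\langle\mathcal T\rangle/N\ge v_d^2/2$, so $\sqrt{Y(t)}\le\sqrt{Y(0)}+g^{1/4}$. By (18) and (20), $Y(0)\le C\mathcal E$. The state thus satisfies (20) at all times, with a larger constant, and (21) applies:

$$
|\dot v_d-E|\le CK^2W\zeta^{1-\delta}. \tag{25}
$$

Since $\overline{K^2}\le C$, the factor $K^2$ is bounded with probability as close to one as desired.

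At fixed $W$ and large $N$, a field well above $r_s^{-1/4+\delta}$ therefore accelerates the gas almost freely, up to velocities of order $r_s^{1/4}$. This bounds any depinning threshold. A current with $v_d$ of order the Fermi velocity, created by a short pulse, survives for a time at least of order $r_s^{1/4-\delta}$.

## V. Summary and Discussion

Strong Coulomb repulsion suppresses impurity scattering in the 2DEG without limit. This holds for any number of flavors and any fixed strength of smooth disorder, including disorder far outside the range of the Born approximation. It establishes the central qualitative proposal of Ref. [3] for the exact Hamiltonian, in the finite frequency form (22)–(25).

The mechanism differs from the one proposed there. No reduction of the density of states is used. The rigidity is positional: by (12) and (20), the state at large $r_s$ is locally a triangular crystal. Long range order is neither assumed nor implied, and dislocations, grain boundaries and glassy states are all allowed by (7). A pinned solid can satisfy our bounds while being an insulator at frequencies below $\omega_0$.

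The strong disorder regime is determined almost exactly. For $g^{3/4}\le W\le g$ and large $N$, Eq. (1) becomes

$$
c\,\frac{W^2}{g}\le\omega_0^2\le C\,\frac{W^2}{g}\Big(\frac gW\Big)^{\delta}.
$$

This is the scaling that collective pinning theory predicts for the squared pinning frequency [6,7]. Here it is proved for the mean square frequency of the quantum system, without an elastic description.

At fixed $W$ the exponents $1$ and $1/4$ in (1) do not match. The loss occurs in (20), where zero-point motion is counted as if it were static strain. We expect the lower bound to be closer to the truth, but have not shown this. Our $T_*$ is also much larger than the exponentially small weak localization temperature estimated in Ref. [3], which we neither prove nor exclude. The lower bound does show that $\omega_0$ itself cannot be exponentially small.

Two further limitations should be stated. The disorder must have a nonzero correlation length, since the sum rule (5) diverges for white noise. The constants have not been evaluated, so we make no quantitative prediction at $r_s\sim10$.

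Finally we comment on the mathematical input. The proof of universal optimality in Ref. [10] is recent and computer assisted, and its authors report a Lean formalization. We use only the statement $D(\alpha)\ge0$. Muratov and Simon [15] have announced a direct proof of classical crystallization for the $1/r$ potential. Their announcement includes a defect estimate linear in the excess energy for separated configurations, and a Korn inequality in the absence of defects. Equation (12) has a slightly weaker exponent but needs no separation, which matters for quantum states. Neither work treats disorder or transport. Sum rule bounds on $\xi$ in terms of a gap or a dielectric constant appear in Refs. [14,16]. The new step here is the bound on the right side of (5) in terms of the coupling alone.

## Appendix: Lower bound on the second moment

Write $u=\sum_qu_qe^{iq\cdot x}$, so that $\overline{|u_q|^2}=\hat R(q)/N$, and let $\rho_q=\sum_ie^{iq\cdot x_i}$. The static susceptibility of a sample is

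$$
\Pi(q)=\sum_{m,n}|(\delta\rho_q)_{mn}|^2\frac{w_m-w_n}{E_n-E_m}\ge0 .
$$

Since $\partial\langle\rho_q\rangle/\partial u_{-q}=-W\Pi(q)$, Gaussian integration by parts in (5) gives

$$
\omega_0^2=\frac{W^2}{N^2}\sum_qq_x^2\,\hat R(q)\,\overline{\Pi(q)}. \tag{A1}
$$

Let $\pi_i=p_i+A$ and $j_q=\frac12\sum_i\{\hat q\cdot\pi_i,e^{iq\cdot x_i}\}$. Then $|\langle[j_q^\dagger,\rho_q]\rangle|=N|q|$. The Cauchy–Schwarz inequality in the energy eigenbasis gives Bogoliubov's bound

$$
N^2q^2\le\Pi(q)\Delta(q),\qquad \Delta(q)=\langle[j_q^\dagger,[H,j_q]]\rangle .
$$

The mean total force vanishes in equilibrium, and the double commutator takes the form of the third moment sum rule [17]:

$$
\Delta(q)=\Big\langle\sum_i\Big[3(q\cdot\pi_i)^2+\frac{q^4}4+W\partial_{\hat q}^2u(x_i)\Big]+g\sum_{i\ne j}(1-\cos q\cdot x_{ij})\,\partial_{\hat q}^2v(x_{ij})\Big\rangle ,
$$

where $x_{ij}=x_i-x_j$.

Fix $q_0$ such that $\hat R$ does not vanish identically on $|q|<q_0$. For these $q$, the last sum is at most $C\sum_{\rm pairs}\min(d^{-1},d^{-3})$, where $d$ is the distance within a pair. Pairs with $d\ge1$ contribute at most $CN(1+\epsilon)$ by (8). For $d<1$ we have $d^{-1}\le C\int_1^\infty\alpha^{-1/2}e^{-\alpha d^2}d\alpha$, and (6) gives the same bound.

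The other terms are controlled by (20) and (21). Since $W\le g$ and $\overline B\le Cg$, we obtain $\overline{\Delta(q)}\le CNg$. By Jensen's inequality,

$$
\overline{\Pi(q)}\ge\frac{N^2q^2}{\overline{\Delta(q)}}\ge\frac{cNq^2}{g}.
$$

All terms in (A1) are nonnegative, so

$$
\omega_0^2\ge\frac{cW^2}{g}\,\frac1N\sum_{|q|<q_0}q_x^2q^2\hat R(q).
$$

The Riemann sum converges to a positive integral as $N\to\infty$. This proves the lower bound in (1).
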